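\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dee}{{\rm d}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\EM}{{\cal EM}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Geodesics on the Ellipsoid:\\ from Monodromy to Symplectic Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Davison, Dullin and Bolsinov showed that the Liouville tori of the geodesic flow on a three dimensional ellipsoid with equal middle semi-axes form a bundle with monodromy. Their monodromy matrix is the same for all such ellipsoids. We classify the bundle itself up to symplectomorphism. The complete invariant is one ratio of arc lengths, so one of the two shape parameters is lost. Both parameters are determined by any neighbourhood of the pinched fibre. In the higher dimensional analogues the bundle alone determines the ellipsoid up to similarity. We then classify the singular Liouville foliations of all ellipsoids, in every dimension and for all multiplicities: as soon as there are three different semi-axes, symplectically equivalent foliations come from similar ellipsoids.
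\end{abstract}

\section{Introduction}

Ever since Jacobi \cite{jacobi} integrated it, the geodesic flow on the ellipsoid has been a test case for new questions about integrable systems. For distinct semi-axes its integrals and solutions are described by Moser \cite{moser} and Kn\"orrer \cite{knorrer}, and its singularities by Zung \cite{zung}. Bolsinov and Fomenko \cite{bf} studied orbital equivalence in dimension two. Coinciding semi-axes bring a new phenomenon. Davison, Dullin and Bolsinov \cite{ddb} proved that on the 3-ellipsoid with equal middle axes the torus bundle over the regular values has monodromy in the sense of Duistermaat \cite{duistermaat}, which obstructs smooth global actions. The other 3-ellipsoids are treated in \cite{dd}, and the related Neumann system with arbitrary multiplicities in \cite{dh}. Nguyen, Dawson and Dullin \cite{ndd} computed action maps and a height invariant for the analogous separable systems on the round $S^3$.

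Monodromy is only the linear holonomy of the affine structure defined by the actions, and the matrix in \cite{ddb} does not depend on the semi-axes. Here we pass from this one invariant to a complete classification. The maps allowed are symplectomorphisms that take tori to tori. They need not preserve the energy, the symmetry or the geodesics. We prove three results.
\begin{itemize}
\item The torus bundle of \cite{ddb} is classified by the unordered pair $\{\chi,1-\chi\}$, where $\chi$ is the proportion in which the umbilics divide the length of the ellipse fixed by the rotations. Hence there are curves of non-similar ellipsoids with isomorphic bundles. This happens only in dimension three. If $n\ge4$, all middle axes are double, there is at least one of them, and no multiplicity exceeds two, then the bundle determines the $n$-ellipsoid up to similarity (theorem~\ref{thm:bundle}).
\item With the singular fibres included, the foliation determines every ellipsoid that has at least three different semi-axes, whatever the dimension and the multiplicities. With two different semi-axes it determines exactly the unordered pair of multiplicities (theorem~\ref{thm:foliation}).
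\item For the ellipsoid of \cite{ddb} an arbitrarily small neighbourhood of the pinched fibre already suffices (theorem~\ref{thm:germ}).
\end{itemize}
When a middle axis is simple, or some multiplicity exceeds two, we classify the foliation but not the bundle taken alone.

The idea of reading symplectic invariants from the logarithmic expansion of an action is due to Dufour, Molino and Toulet \cite{dmt} and V\~u Ng\d{o}c \cite{vungoc}, and $\chi$ is a height invariant as in \cite{pv,ndd}; see also \cite{bgk}. The difficulty is to recover the semi-axes from such transcendental data. We do this by showing that a ratio of two complexified actions is a univalent function of the separation constant, and then using the uniqueness of the Riemann map.

\section{The geodesic flow on ellipsoids with equal axes}

Let $n\ge 2$ and write points of $\R^{n+1}$ as $x=(x_0,\dots,x_\ell)$ with $x_\sigma\in\R^{m_\sigma}$. The ellipsoid $E$ of {\em type} $(m_0,\dots,m_\ell)$ is
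\[
 \sum_{\sigma=0}^\ell \frac{|x_\sigma|^2}{\alpha_\sigma}=1,\qquad 0<\alpha_0<\dots<\alpha_\ell .
\]
We leave out the round sphere, so $\ell\ge1$. The axis $\sigma$ is {\em simple}, {\em double} or {\em multiple} if $m_\sigma=1$, $m_\sigma=2$ or $m_\sigma\ge2$. It is a {\em middle} axis if $0<\sigma<\ell$. The case of \cite{ddb} is the type $(1,2,1)$. The phase space is $X=\{(x,y): x\in E,\ 0\ne y\in T_xE\}$, with canonical form $\theta=\langle y,\dee x\rangle$ and energy $H=\frac12|y|^2$.

The angular momenta $L_\sigma=x_\sigma\wedge y_\sigma$ are conserved. Put $J_\sigma=|L_\sigma|$. For a double axis let $j_\sigma=\pm J_\sigma$ be the signed angular momentum, and for $m_\sigma\ge3$ let $j_\sigma=J_\sigma$. With $Q_z(x,y)=\sum\langle x_\sigma,y_\sigma\rangle/(\alpha_\sigma-z)$, the classical commuting integrals \cite{moser} are generated by
\[
 \Phi(z)=(Q_z(x,x)-1)\,Q_z(y,y)-Q_z(x,y)^2
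 =\sum_\sigma\Bigl(\frac{F_\sigma}{z-\alpha_\sigma}+\frac{J_\sigma^2}{(z-\alpha_\sigma)^2}\Bigr).
\]
Here $\sum F_\sigma=2H$ and $\Phi(0)=0$. Let $k$ be $\ell$ plus the number of multiple axes. The energy momentum map $\EM:X\to\R^k$ consists of $H$, the $F_\sigma$ of the middle axes and the $j_\sigma$ of the multiple axes. A {\em value} is a point of its image. It determines $\Phi$. List the $\alpha_\sigma$ as $\beta_0\le\dots\le\beta_k$, with each multiple axis written twice. Then
\[
 \Phi(z)=2Hz\,\frac{\prod_{s=1}^{k-1}(z-r_s)}{\prod_{s=0}^k(z-\beta_s)} .
\]

We call the set where all $x_\sigma\ne0$ the {\em chart}. There the equation $Q_z(x,x)=1$ has, besides $0$, one root $\lambda_i$ in each {\em gap} $(\alpha_{i-1},\alpha_i)$, $i=1,\dots,\ell$. The $\lambda_i$ and the unit vectors $x_\sigma/|x_\sigma|$ are coordinates on $E$. The momentum conjugate to the unit vector has length $J_\sigma$. Since $\partial x_\sigma/\partial\lambda_i=x_\sigma/2(\lambda_i-\alpha_\sigma)$, the momentum conjugate to $\lambda_i$ is $p_i=-\frac12Q_{\lambda_i}(x,y)$. Hence
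\begin{equation}\label{sep}
 \Phi(\lambda_i)=-4p_i^2 .
\end{equation}

\begin{lemma}\label{lem:image}
The functions $\Phi$ that occur are those with $H>0$ and real roots $r_1\le\dots\le r_{k-1}$ such that $\beta_{s-1}\le r_s\le\beta_{s+1}$.
\end{lemma}

\begin{proof}
Fix $x$ in the chart, and let $t_1<\dots<t_k$ be the $\lambda_i$ together with the multiple $\alpha_\sigma$. Then $t_s\in[\beta_{s-1},\beta_s]$. The value of $2H\prod(z-r_s)$ at $t_s$ is $(-1)^{k-s}$ times a positive multiple of $p_i^2$ or $J_\sigma^2$, and these $k$ squares can be chosen freely. So the $\Phi$ that occur over $x$ are those with $t_s\le r_s\le t_{s+1}$. Now vary $x$ and take the closure, using that $\EM$ is proper over $H>0$.
\end{proof}

In the gap $(\beta_{s-1},\beta_s)$ the function $\Phi$ is negative exactly in the interior of the {\em band} $[\max(\beta_{s-1},r_{s-1}),\min(\beta_s,r_s)]$, where $r_0=-\infty$ and $r_k=\infty$. A value is {\em inner} if all $\ell$ bands have positive length. For an inner value and a middle axis $\sigma$, the bands number $\sigma$ and $\sigma+1$ are separated by one root if the axis is simple, and by two roots $r^-\le\alpha_\sigma\le r^+$ if it is multiple. We say that these roots are {\em attached} to $\sigma$. Let $Z_\sigma$ be the set of inner values at which they equal $\alpha_\sigma$, that is, at which $F_\sigma=J_\sigma=0$.

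A value is {\em regular} if it is inner, lies in no $Z_\sigma$, and has $J_\sigma>0$ whenever $m_\sigma\ge3$. Let $X_\reg$ be the preimage of the regular values.

\begin{lemma}\label{lem:sub}
Let $X^\sharp$ be the set of points with inner value, with all $(x_\sigma,y_\sigma)\ne0$, and with $J_\sigma>0$ whenever $m_\sigma\ge3$. Then $\EM$ is a submersion on $X^\sharp$, we have $X_\reg\subset X^\sharp$, and the complement of $X^\sharp$ has codimension at least two.
\end{lemma}

\begin{proof}
A geodesic with all $(x_\sigma,y_\sigma)\neq0$ enters the chart, so the rank may be computed there. As coordinates on the values take the $j_\sigma$ and the numbers $\Phi(t_i)$, where $t_i$ is the fixed value of $\lambda_i$ at the given point. By \eqref{sep}, $\dee(\Phi(t_i))=-8p_i\,\dee p_i-\Phi'(\lambda_i)\,\dee\lambda_i$. This is non-zero for an inner value, whose zeros in the gaps are simple. These differentials and the $\dee j_\sigma$ involve separate variables, so they are independent.

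If $x_\sigma=y_\sigma=0$ then $\Phi$ has no pole at $\alpha_\sigma$, so the value is in $Z_\sigma$ or is not inner. This gives $X_\reg\subset X^\sharp$. Finally, in the chart a value that is not inner requires $p_i=\Phi'(\lambda_i)=0$ for some $i$. This set has codimension two, and the other excluded sets have codimension at least two.
\end{proof}

The remaining values are singular in the usual sense. Those that are not inner lie on the boundary of the image. Those in $Z_\sigma$ are attained on the sub-ellipsoid $x_\sigma=y_\sigma=0$, where $\dee F_\sigma=0$. For $m_\sigma\ge3$, zero is a singular value of $L_\sigma$.

The components of the common levels of $\Phi$ and the $L_\sigma$ in $X_\reg$ are $k$-dimensional tori. They are Lagrangian if all $m_\sigma\le2$, and isotropic otherwise \cite{nekh}. Objects that belong to a second ellipsoid carry a tilde.

\begin{definition}
An {\em isomorphism of the torus bundles} of $E$ and $\tilde E$ is a symplectomorphism $\Psi:X_\reg\to\tilde X_\reg$ that maps tori onto tori. The Liouville foliations are {\em equivalent} if some isomorphism extends to a diffeomorphism $X\to\tilde X$.
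\end{definition}

Similar ellipsoids have equivalent foliations, by the scaling $(x,y)\mapsto(sx,y/s)$. An {\em action} is a local function on $X_\reg$ given by a constant plus a period of $\theta$ over a real homology class of the tori. Since $\Psi^*\tilde\theta-\theta$ is closed, an isomorphism pulls actions back to actions.

\section{Actions and Monodromy}

The natural actions are the $J_\sigma$ of the multiple axes and
\[
 I_i=\frac1\pi\int_{\alpha_{i-1}}^{\alpha_i}\sqrt{\max(-\Phi,0)}\,\dee z,\qquad i=1,\dots,\ell .
\]
Where $J_\sigma>0$ for all multiple axes, they are periods of $\theta/2\pi$ over integer cycles. For $J_\sigma$ rotate in the plane of $x_\sigma$ and $y_\sigma$. For $I_i$ let $\lambda_i$ run twice back and forth through its band, changing the sign of $x_\sigma$ at an endpoint $\alpha_\sigma$. Pairing roots with poles by lemma~\ref{lem:image} gives $-\Phi\le 2Hz/((z-\alpha_{i-1})(\alpha_i-z))$ on the band. Hence $I_i$ is continuous on all of $X$.

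\begin{lemma}\label{lem:inj}
An inner value is determined by the $I_i$ and the $j_\sigma$.
\end{lemma}

\begin{proof}
Let two inner values have the same $I_i$ and $j_\sigma$. The difference of their functions $\Phi$ is $zP(z)/\prod(z-\beta_s)$ with $\deg P<k$. The polynomial $P$ vanishes at each multiple $\alpha_\sigma$. It also vanishes somewhere in each gap, since otherwise the two integrals $I_i$ would differ. Thus $P$ has $k$ zeros and $P=0$.
\end{proof}

In particular $1$ and the $k$ natural actions are linearly independent on every open set of values. Where all $j_\sigma\ne0$ they are a basis of the actions. It is convenient to replace the $I_i$ by
\[
 N=\sum_i I_i+\sum_\sigma J_\sigma,\qquad
 S_\sigma=\sum_{i\le\sigma}I_i+\sum_{\tau<\sigma}J_\tau+\tfrac12J_\sigma\quad(0<\sigma<\ell).
\]

Their singularities come from the following model. Let $g$ be positive and analytic near $[t,b]$, and for $\Im r\ge0$ and principal square roots put
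\begin{equation}\label{model}
\begin{aligned}
 U(r)&=\int_t^b\frac{\sqrt{r-z}}{\sqrt{b-z}}\,g(z)\,\dee z,\\
 K(r)&=(r-b)\int_0^1\sqrt{\frac{1-s}{s}}\;g(b+s(r-b))\,\dee s .
\end{aligned}
\end{equation}
Then $K$ is analytic at $b$ and $K'(b)>0$. For real $r$ near $b$ we have $\Im U=-K$ if $r<b$ and $\Im U=0$ if $r>b$. So $U+\frac1\pi K\log(r-b)$ is continuous and real on the real axis near $b$, and by Schwarz reflection it is analytic there. Therefore
\begin{equation}\label{log}
 \Re U(r)=-\tfrac1\pi K(r)\log|r-b|+\text{analytic}.
\end{equation}
If $g$ depends analytically on parameters, so do both terms, by Cauchy's formula.

\begin{lemma}\label{lem:reg}
Let $\sigma$ be a middle axis.
\begin{itemize}
\item[(a)] $N$ is an analytic function of $\Phi$, and so is analytic on $X$.
\item[(b)] Near an inner value outside $Z_\sigma$, one of $S_\sigma\pm\frac12J_\sigma$ is analytic in $\Phi$. If $J_\sigma=0$ at that value, the sign is that of $F_\sigma$.
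\item[(c)] Near a value in $Z_\sigma$, on $J_\sigma=0$, we have $S_\sigma=-AF_\sigma\log|F_\sigma|+B$ with $A>0$ and $A,B$ analytic in $\Phi$.
\item[(d)] Vary a value in $Z_\sigma$ by moving one root $r$ attached to $\sigma$, keeping $H$ and the other roots fixed. This curve lifts to a smooth curve in $X$. Along it $N$, the $j_\tau$ and the $S_\tau$ with $\tau\neq\sigma$ are analytic in $r$, while $S_\sigma$ has infinite slope at $r=\alpha_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the measure on $[\alpha_0,\alpha_\ell]$ with density $\frac1\pi\sqrt{\max(-\Phi,0)}$ and atoms $J_\sigma$ at the $\alpha_\sigma$. Take the branch of $\sqrt\Phi$ that is holomorphic off $(-\infty,0]\cup[\alpha_0,\alpha_\ell]$ and positive for large real $z$. By lemma~\ref{lem:image}, its boundary value from above is $-\imag\sqrt{-\Phi}$ on the bands and is real on the rest of the positive axis, and its residue at $\alpha_\sigma$ is $J_\sigma$. Hence, if $t>\alpha_0$ is neither a zero nor a pole of $\Phi$,
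\begin{equation}\label{contour}
 \mu\bigl([\alpha_0,t]\bigr)=\frac1{2\pi\imag}\int\sqrt{\Phi}\,\dee z ,
\end{equation}
where the path goes counterclockwise from $t+\imag0$ to $t-\imag 0$ and crosses the real axis in $(0,\alpha_0)$. The right side is analytic in $\Phi$.

Taking $t>\alpha_\ell$ gives (a). For (b) take $t\ne\alpha_\sigma$ between the bands $\sigma$ and $\sigma+1$. Then \eqref{contour} is $S_\sigma\pm\frac12J_\sigma$, with the sign of $t-\alpha_\sigma$. If $J_\sigma=0$ then $\Phi(t)>0$ shows that this is the sign of $F_\sigma$. For (c) take $t$ inside the band $\sigma$. Then $S_\sigma$ is \eqref{contour} plus a term $\frac1\pi\Re U(r)$ as in \eqref{model}, with $b=\alpha_\sigma$, $r$ the free attached root, and $F_\sigma=g(b)^2(r-b)$. Now use \eqref{log}.

For (d) split $S_\tau$ in the same way. The part not covered by \eqref{contour} depends on $r$ only through a factor $|z-r|^{1/2}$, with $r$ off the range of integration. Each $J_\tau^2$ is analytic in $r$ and either positive or identically zero. To lift the curve, fix $x$ with each $\lambda_i$ inside its band and solve \eqref{sep} for $p_i>0$.
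\end{proof}

The computation of the monodromy in \cite{ddb} now extends directly.

\begin{proposition}{\em Monodromy.}\label{prop:mono}
The actions $N$ and $j_\sigma$ are single valued on $X_\reg$. So is $S_\sigma$, unless $\sigma$ is double. In that case continuation along a loop changes $S_\sigma$ to $S_\sigma+2w_\sigma j_\sigma$, where $w_\sigma$ is the winding number of $F_\sigma+\imag j_\sigma$. For each double middle axis $\sigma$, each component of $X_\reg$ contains a loop on which $w_\sigma$ is the only non-zero winding number.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:reg}(b), for a double middle axis the function
\[
 S_\sigma+\tfrac12J_\sigma-\tfrac1\pi\, j_\sigma\,{\rm Arg}(F_\sigma+\imag j_\sigma),\qquad -\pi<{\rm Arg}\le\pi,
\]
is analytic on $X_\reg$. This gives the formula, and the other functions are analytic by the same lemma. Moving the roots attached to $\sigma$ towards $\alpha_\sigma$ keeps a value regular. So every component of the regular values contains a small circle around $Z_\sigma$, away from the other $Z_\tau$. A multiple of this circle lifts to any component of $X_\reg$ above it.
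\end{proof}

For type $(1,2,1)$ this reads $(j,I_1,I_2)\mapsto(j,I_1+2j,I_2-2j)$, which is the matrix of \cite{ddb}. In general, if $T$ is the monodromy of a loop, the rank of $T-1$ is the number of non-zero $w_\sigma$. When the rank is one, the image of $T-1$ is $\R j_\sigma$ and its kernel consists of the actions that do not involve $S_\sigma$. An isomorphism intertwines the monodromies, so we obtain:

\begin{corollary}\label{cor:mirror}
On each component of $X_\reg$ an isomorphism $\Psi$ induces a bijection $\sigma\mapsto\tau$ between the double middle axes of $E$ and $\tilde E$. The function $\tilde j_\tau\circ\Psi$ is a non-zero multiple of $j_\sigma$, and an action involves $\tilde S_\tau$ if and only if its pull-back involves $S_\sigma$.
\end{corollary}

\section{Ellipsoids with three different axes}\label{sec:three}

This section contains the analytic part of the argument. Let $a<b<c$ be real with $0\notin[a,c]$. A negative triple will describe an ellipsoid whose axes are listed in reverse order, via $z\mapsto-z$. We consider two situations.
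\begin{itemize}
\item[(I)] $f=|z|^{1/2}\,|(z-a)(z-b)(z-c)|^{-1/2}$, and $\nu_1=f\,\dee z$ on $[a,b]$.
\item[(II)] $f=|z|^{1/2}\,|(z-a)^2(z-c)|^{-1/2}$, and $\nu_1$ is the point mass $\pi\sqrt{|a|/(c-a)}$ at $a$.
\end{itemize}
In both let $\nu_2=f\,\dee z$ on $[b,c]$. For $\Im r\ge0$ put
\[
 U(r)=\int\sqrt{r-z}\,\dee\nu_1(z),\qquad V(r)=\int\sqrt{r-z}\,\dee\nu_2(z),\qquad \Omega=U/V .
\]
All square roots lie in the closed first quadrant, so $V\ne0$. Thus $\Omega$ is holomorphic in the upper half plane and continuous on its closure, including $\infty$.

\begin{lemma}\label{lem:conf}
Take two triples, both in situation (I) or both in (II). Suppose $\tilde\Omega\circ\varphi=\Omega$ on $[a,c]$ for an increasing homeomorphism $\varphi:[a,c]\to[\tilde a,\tilde c]$ with $\varphi(b)=\tilde b$. Then $(\tilde a,\tilde b,\tilde c)=s(a,b,c)$ for some $s>0$.
\end{lemma}

\begin{proof}
We first show that $\Omega$ is injective on the closed half plane. For $r_1\ne r_2$,
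\begin{align*}
 &U(r_2)V(r_1)-U(r_1)V(r_2)=(r_1-r_2)\iint\frac{w-z}{D}\,\dee\nu_1(z)\,\dee\nu_2(w),\\
 &D=\sqrt{r_1-w}\,\sqrt{r_2-z}+\sqrt{r_1-z}\,\sqrt{r_2-w},
\end{align*}
and $z<w$ almost everywhere. If $r_1$ or $r_2$ is not real then $\Im D>0$. If $r_1<r_2$ are real then $\Im D>0$, unless $r_2\le z$, when $D<0$, or $r_1\ge w$, when $D>0$. Since $z\le b\le w$, at most one of these exceptions occurs for the given pair. In every case the integrand lies in a convex cone that does not contain $0$, so the integral is non-zero. Likewise $\Omega(r)\neq\Omega(\infty)$, because the integral of $\sqrt{r-z}-\sqrt{r-w}=(w-z)/(\sqrt{r-z}+\sqrt{r-w})$ is non-zero.

So $\Omega$ maps the upper half plane conformally onto the interior of a Jordan curve. As $\Omega$ is real on the real axis outside $(a,c)$, this curve consists of the arc $\Omega([a,c])$ and the real segment between its ends. By hypothesis $\tilde\Omega$ gives the same curve. Therefore $\tilde\Omega^{-1}\circ\Omega$ is an automorphism of the half plane, and $\varphi$ is a real M\"obius transformation.

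Now $\varphi(r)-\varphi(z)=(r-z)\sqrt{\varphi'(r)\varphi'(z)}$. Hence $\tilde\Omega\circ\varphi=\hat U/\hat V$, where $\hat U$ and $\hat V$ are formed with the measures $\hat\nu_i=(\varphi')^{1/4}\varphi^*\tilde\nu_i$ on $[a,b]$ and $[b,c]$. The function $\rho=\hat V/V=\hat U/U$ is holomorphic in the half plane and continuous on its closure. The first expression is real for $r\le b$ and the second for $r>b$. So $\rho$ is constant. Expanding $\hat V=\rho V$ at infinity shows that $\hat\nu_2$ and $\rho\nu_2$ have the same moments, and so they are equal. This means
\[
 \varphi^*\bigl(\tilde f^4\,\dee z^5\bigr)=\rho^4f^4\,\dee z^5 .
\]
The rational differential $f^4\,\dee z^5$ has its only zero at $0$ and its only pole of order six at $\infty$. So $\varphi$ fixes $0$ and $\infty$, that is, $\varphi(z)=sz$ with $s>0$. The lemma follows.
\end{proof}

Situation (I) describes the values
\begin{equation}\label{family}
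 \Phi=\frac{z(z-r)}{(z-a)(z-b)(z-c)},\qquad a\le r\le c .
\end{equation}
The integrals of $\sqrt{\max(-\Phi,0)}$ over $(a,b)$ and $(b,c)$ are $\Re U$ and $\Im V$, and their sum is $\pi N$. Put $h(r)=\Re U/\pi N$. Since $\Re U$ increases and $\Im V$ decreases, $h$ is an increasing homeomorphism $[a,c]\to[0,1]$. On $(a,b)$ and on $(b,c)$ it is analytic with positive derivative. Its value at $b$ is
\begin{equation}\label{chi}
 \chi(a,b,c)=\int_a^b\sqrt{\frac{|z|}{(z-a)(c-z)}}\,\dee z\Big/\int_a^c\sqrt{\frac{|z|}{(z-a)(c-z)}}\,\dee z .
\end{equation}

\begin{lemma}\label{lem:smooth}
If $\tilde h\circ\varphi=h$ near $b$, where $\varphi$ is smooth and $\varphi(b)=\tilde b$, then $(\tilde a,\tilde b,\tilde c)=s(a,b,c)$ for some $s>0$.
\end{lemma}

\begin{proof}
Extend $\varphi$ to $[a,c]$ as $\tilde h^{-1}\circ h$. The function $K$ of \eqref{model} is analytic on $(a,c)$. It equals $-\Im U$ on $(a,b)$ and $\Re V$ on $(b,c)$. With $\kappa=K/\pi^2N$ we therefore have
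\[
 \Omega=\frac{h+\imag\pi\max(-\kappa,0)}{\pi\max(\kappa,0)+\imag(1-h)}\quad\text{on }(a,c),
\]
and it is enough to prove $\tilde\kappa\circ\varphi=\kappa$. Near $b$ the function $\kappa$ is an analytic coordinate, and \eqref{log} gives
\begin{equation}\label{G}
 h=-\kappa\log|\kappa|+G(\kappa),\qquad G\text{ analytic}.
\end{equation}
Write $\tilde\kappa\circ\varphi=\psi(\kappa)$, with $\psi$ smooth and $\psi(0)=0$. The terms of order $\kappa\log|\kappa|$ in $\tilde h\circ\varphi=h$ give $\psi'(0)=1$. Then
\[
 (\psi-\kappa)\log|\kappa|=\tilde G(\psi)-G(\kappa)-\psi\log(\psi/\kappa)
\]
is smooth, which forces $\psi-\kappa$ to vanish to infinite order at $0$. Hence $\tilde G$ and $G$ have the same Taylor series and are equal. As \eqref{G} is strictly monotone in $\kappa$, we get $\psi(\kappa)=\kappa$ near $0$. Since $\varphi$ is analytic on $(a,b)$ and on $(b,c)$, the identity $\tilde\kappa\circ\varphi=\kappa$ holds on both intervals. Now apply lemma~\ref{lem:conf}.
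\end{proof}

Situation (II) describes the values $\Phi=z(z-r)/((z-a)^2(z-c))$ with $a\le r<b$. The angular momentum of the axis $a$ is $U/\pi$, and the band $[r,c]$ is cut by $b$ into two parts. Put
\[
 P(r)=\int_r^c\sqrt{z-r}\,f\,\dee z,\qquad R(r)=\int_b^r\sqrt{|r-z|}\,f\,\dee z .
\]
Up to the factor $\pi$, the angular momentum and the actions of the two parts are $U$, $-R$ and $P+R$. Let $\Gamma$ be the projective curve $\{(U:-R:P+R): a\le r<b\}$.

\begin{lemma}\label{lem:double}
If $\tilde\Gamma=\Gamma$ then $(\tilde a,\tilde b,\tilde c)=s(a,b,c)$ for some $s>0$.
\end{lemma}

\begin{proof}
On $(a,c)$ the function $P/U$ is analytic, has negative derivative, and decreases from $\infty$ to $0$. So $(\tilde P/\tilde U)\circ\varphi=P/U$ defines an increasing analytic diffeomorphism $\varphi:(a,c)\to(\tilde a,\tilde c)$. By hypothesis $\varphi(b)=\tilde b$ and $(\tilde R/\tilde U)\circ\varphi=R/U$ on $(a,b)$. The substitution $z=b+s(r-b)$ shows that $R|R|$ is analytic on $(a,c)$, so this identity holds on all of $(a,c)$. Finally $V=\imag(P+R)$ on $(a,b)$ and $V=R+\imag P$ on $(b,c)$. Thus $\tilde\Omega\circ\varphi=\Omega$, and lemma~\ref{lem:conf} applies.
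\end{proof}

\section{The torus bundle}

Let $\ell\ge2$. Let $Y\subset X$ be the set where $j_\sigma>0$ for all double middle axes. Its closure $\overline Y$ is given by $j_\sigma\ge0$. The set $Y$ is connected: if there is such an axis, $Y$ has convex fibres over the complement in $E$ of submanifolds of codimension two, and otherwise $Y=X$. Any other choice of signs is carried to $Y$ by reflections of $E$. In this section and the next, only values attained on $\overline Y$ are considered.

Let $\ba:\overline Y\to\R^k$ be the list of natural actions, with one change. If the axis $0$ is double, replace $I_1$ and $J_0$ by the two functions $\frac12(I_1+J_0\pm j_0)$, and do likewise at the other end. By lemma~\ref{lem:reg}, $1$ and the entries of $\ba$ are a basis of smooth actions on $Y\cap X_\reg$. The image of $\ba$ is a closed cone in the positive orthant. It contains the coordinate rays, which come from closed geodesics in coordinate planes.

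Let $e_i\in\R^k$ be the vector with $I_i=1$ and all other natural actions zero. The $e_i$ are non-negative and have disjoint supports. The support has two elements if the gap $i$ borders a double end axis, and one element otherwise. A value is inner exactly when all coordinates in these supports are positive. Put
\[
 \delta_\sigma=e_\sigma-e_{\sigma+1},\qquad 0<\sigma<\ell .
\]
If a linear form $u$ in $\ba$ is written in terms of $N$, the $S_\tau$ and the $j_\tau$, the coefficient of $S_\sigma$ is $u(\delta_\sigma)$.

\begin{lemma}\label{lem:monomial}
Let an isomorphism $\Psi$ map $Y\cap X_\reg$ onto $\tilde Y\cap\tilde X_\reg$, and suppose $\tilde\ba\circ\Psi=M\ba+v$ there, with $M$ and $v$ constant. Then $v=0$, and $M$ permutes the coordinates with positive factors. If $M$ also maps the set of lines $\R\delta_\sigma$ onto the set of lines $\R\tilde\delta_\tau$, then $\tilde\ell=\ell$, and there is $\gamma>0$ such that
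\[
 Me_i=\gamma\,\tilde e_i\ \text{ for all }i,\qquad\text{or}\qquad Me_i=\gamma\,\tilde e_{\ell+1-i}\ \text{ for all }i .
\]
\end{lemma}

\begin{proof}
The closed convex hull of $\ba(Y\cap X_\reg)$ is the orthant. So the affine map preserves the orthant, which gives the first claim. It follows that $M$ respects positive and negative parts of vectors. If $M\delta_\sigma=\pm\gamma_\sigma\tilde\delta_\tau$ with $\gamma_\sigma>0$, then $M$ maps $\{e_\sigma,e_{\sigma+1}\}$ to $\gamma_\sigma\{\tilde e_\tau,\tilde e_{\tau+1}\}$. Consecutive pairs overlap, so all $\gamma_\sigma$ agree and the order of the $e_i$ is preserved or reversed.
\end{proof}

We call $M$ {\em direct} in the first case and put $\sigma^*=\sigma$. In the second case put $\sigma^*=\ell-\sigma$. By lemma~\ref{lem:inj} we may identify inner values with their images under $\ba$.

Let $C_\sigma$ be the set of inner values that have all $J_\tau=0$ and lie in $Z_\tau$ for every middle axis $\tau\ne\sigma$. These are the positive multiples of \eqref{family} with $(a,b,c)=(\alpha_0,\alpha_\sigma,\alpha_\ell)$ and $\alpha_{\sigma-1}<r<\alpha_{\sigma+1}$. On $C_\sigma$ we have $S_\sigma/N=h(r)$.

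\begin{lemma}\label{lem:finish}
Suppose in addition that $MZ_\sigma=\tilde Z_{\sigma^*}$ for all middle axes. Then $MC_\sigma=\tilde C_{\sigma^*}$, which defines a map $r\mapsto\tilde r$. If for one $\sigma$ this map is smooth at $r=\alpha_\sigma$, then $M$ is direct and $\tilde\alpha_\tau=s\alpha_\tau$ for all $\tau$, with one constant $s$.
\end{lemma}

\begin{proof}
The condition that all $J_\tau$ vanish says that $\ba$ lies in the span of the $e_i$, so it is preserved. Hence $MC_\sigma=\tilde C_{\sigma^*}$, and $r=\alpha_\sigma$ goes to $\tilde r=\tilde\alpha_{\sigma^*}$. If $M$ is direct, then $\tilde h(\tilde r)=h(r)$. Otherwise $\tilde h(-\tilde r)=h(r)$, where now $\tilde h$ belongs to the triple $(-\tilde\alpha_\ell,-\tilde\alpha_{\sigma^*},-\tilde\alpha_0)$. Lemma~\ref{lem:smooth} excludes the second case and gives $(\tilde\alpha_0,\tilde\alpha_\ell)=s(\alpha_0,\alpha_\ell)$. At $r=\alpha_\sigma$ the ratio $S_\tau/N$ equals $\chi(\alpha_0,\alpha_\tau,\alpha_\ell)$ for every middle axis $\tau$. This is invariant under scaling and strictly increasing in $\alpha_\tau$, so $\tilde\alpha_\tau=s\alpha_\tau$.
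\end{proof}

For type $(1,2,1)$ put $\chi=\chi(\alpha_0,\alpha_1,\alpha_2)$. The integrand in \eqref{chi} is twice the line element of the ellipse $x_1=0$ in its elliptic coordinate. The four points of this ellipse with coordinate $\alpha_1$ are the umbilics of the triaxial sub-ellipsoids. They cut it into four arcs, and $\chi$ is the fraction of its length in the two arcs through the ends of the longest axis.

\begin{theorem}{\em Classification of the torus bundle.}\label{thm:bundle}
Let $E$ have type $(m_0,2,\dots,2,m_\ell)$ with $\ell\ge2$ and $m_0,m_\ell\le2$, and let $\tilde E$ be any ellipsoid.
\begin{itemize}
\item[(a)] If $n=3$, the torus bundles are isomorphic if and only if $\tilde E$ has type $(1,2,1)$ and $\tilde\chi\in\{\chi,1-\chi\}$.
\item[(b)] If $n\ge4$, the torus bundles are isomorphic if and only if $\tilde E$ is similar to $E$.
\end{itemize}
\end{theorem}

\begin{proof}
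By lemma~\ref{lem:sub}, $X_\reg$ and $Y\cap X_\reg$ arise from $X$ and $Y$ by removing sets of codimension at least two. So they are connected. Let $\Psi$ be an isomorphism. The tori of $\tilde E$ are then Lagrangian, so all $\tilde m_\tau\le2$. There is no simple middle axis of $\tilde E$, since the sign of its $\tilde F_\tau$ would disconnect $\tilde X_\reg$. By corollary~\ref{cor:mirror}, $\tilde\ell=\ell$, and after reflections $\Psi$ maps $Y\cap X_\reg$ onto $\tilde Y\cap\tilde X_\reg$. By connectedness $\tilde\ba\circ\Psi$ is one affine function of $\ba$ there.

Corollary~\ref{cor:mirror} also shows that its matrix $M$ maps each line $\R\delta_\sigma$ to a line $\R\tilde\delta_\tau$. So lemma~\ref{lem:monomial} applies, and $\tilde j_{\sigma^*}\circ\Psi$ is a multiple of $j_\sigma$. The supports of $e_1$ and $e_\ell$ show that corresponding end axes have the same multiplicity.

The map $M$ matches the regular values, hence their closures, and hence the inner values that are not regular. Among the inner values, $Z_\sigma$ is the closure of the set of non-regular ones with $J_\tau>0$ for all middle axes $\tau\ne\sigma$. Therefore $MZ_\sigma=\tilde Z_{\sigma^*}$. We distinguish three cases.

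{\em Case $\ell\ge3$.} Choose $\sigma$ with $\sigma^*=\ell-1$. On $\tilde C_{\ell-1}$ normalise $2\tilde H=1$, and write $(a,b,c)=(\tilde\alpha_0,\tilde\alpha_{\ell-1},\tilde\alpha_\ell)$. The action $\tilde S_1=\frac1\pi\int_a^{\tilde\alpha_1}\sqrt{\tilde r-z}\,f\,\dee z$ has positive derivative at $\tilde r=b$. Differentiating \eqref{contour} at $\tilde r=b$ gives
\begin{align*}
 \frac{\dee\tilde N}{\dee\tilde r}&=-\frac1{4\pi\imag}\oint\frac{\sqrt z\,\dee z}{(z-b)\sqrt{(z-a)(z-c)}}\\
 &=-\frac1{2\pi}\int_a^c\frac{\dee z}{(\sqrt z+\sqrt b)\sqrt{(z-a)(c-z)}}<0 ,
\end{align*}
because replacing $\sqrt z$ by $\sqrt z-\sqrt b$ does not change the contour integral. So $\tilde S_1/\tilde N$ is an analytic coordinate at $\tilde r=b$. Under $M$ it corresponds to $S_1/N$ or $1-S_{\ell-1}/N$, according as $\sigma=\ell-1$ or $\sigma=1$. In both cases this is analytic in $r$ by lemma~\ref{lem:reg}(d). Thus $r\mapsto\tilde r$ is analytic at $\alpha_\sigma$, and by lemma~\ref{lem:finish} the ellipsoids are similar.

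{\em Case $\ell=2$ with a double end axis.} Let $(a,b,c)$ be $(\alpha_0,\alpha_1,\alpha_2)$ or $(-\alpha_2,-\alpha_1,-\alpha_0)$, so that $a$ belongs to a double end. Choose $(\tilde a,\tilde b,\tilde c)$ in the same way for the corresponding end of $\tilde E$. The values in $Z_1$ with zero angular momentum at the other end are those of situation (II). The map $M$ matches them, and it multiplies the two $I_i$ and the remaining angular momentum by the same factor $\gamma$. So $\tilde\Gamma=\Gamma$. By lemma~\ref{lem:double}, $M$ is direct and the ellipsoids are similar.

{\em Case $(1,2,1)$.} Here $Z_1$ is the ray $j=0$, $I_1/N=\chi$. So $\tilde\chi=\chi$ or $\tilde\chi=1-\chi$.

It remains to prove the converse in this last case. The map $(I_1,I_2,j)$ sends the open set of inner values continuously, injectively and properly into $(0,\infty)^2\times\R$. By invariance of domain it is a homeomorphism. If $\tilde\chi=\chi$, identify the values of the two ellipsoids with equal $(I_1,I_2,j)$. If $\tilde\chi=1-\chi$, exchange $I_1$ and $I_2$ first. This matches the regular values.

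For $j\ne0$ the period lattice is generated by $I_1$, $I_2$ and $j$, and each regular fibre is a single torus \cite{ddb}. On $j=0$ the sign of $F_1$ is that of $I_1/N-\chi$. By lemma~\ref{lem:reg}(b), the smooth generators across $j=0$ are $(I_1+|j|,I_2,j)$ where $I_1/N>\chi$, and $(I_1,I_2+|j|,j)$ where $I_1/N<\chi$. So our identification is a diffeomorphism of the bases that preserves the period lattices.

By \cite{duistermaat}, a Lagrangian torus bundle over $B$ with period lattice $\Lambda$ is isomorphic to $T^*B/\Lambda$ if $H^2(B,\Lambda)$ and $H^2(B,\R)$ vanish. Here $B$ is homotopy equivalent to a circle, so both groups vanish and the two bundles are isomorphic.
\end{proof}

For each ratio $\alpha_2/\alpha_0>1$, the number $\chi$ increases from $0$ to $1$ as $\alpha_1$ runs from $\alpha_0$ to $\alpha_2$. So every isomorphism class in (a) contains ellipsoids with every ratio of longest to shortest axis.

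\section{The Liouville foliation}

We now include the singular fibres and allow all multiplicities.

\begin{theorem}{\em Classification of the Liouville foliation.}\label{thm:foliation}
Two ellipsoids have equivalent Liouville foliations if and only if they are similar, or both have exactly two different semi-axes and their multiplicities agree up to order.
\end{theorem}

\begin{proof}
The case $\ell=\tilde\ell=1$ is treated in the appendix. Let $\ell\ge2$ and let $\Psi:X\to\tilde X$ be an equivalence. The functions $N$ and $j_\sigma$ are locally Lipschitz on $X$, and likewise on $\tilde X$. The curves of lemma~\ref{lem:reg}(d) through a value attained on $\overline Y$ can be taken in $\overline Y$.

Suppose $\tilde\ell=1$. Then all actions of $\tilde E$ are combinations of $1$, $\tilde N$ and the $\tilde j_\tau$. On each of the finitely many components of $Y\cap X_\reg$, the function $S_1$ is the pull-back of such a combination. So on $\overline Y$ it is a continuous selection from finitely many locally Lipschitz functions. This contradicts lemma~\ref{lem:reg}(d). Hence $\tilde\ell\ge2$.

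{\em Step 1: $\tilde\ba\circ\Psi=M\ba$ on $\overline Y$.} By corollary~\ref{cor:mirror} and continuity, $\Psi$ matches the sets on which all double middle axes have non-zero momentum. After reflections we may assume $\Psi(Y)=\tilde Y$. On each component of $Y\cap X_\reg$ the map $\tilde\ba\circ\Psi$ is affine in $\ba$. We show that the affine map is the same on all components.

In $Y\cap X^\sharp$ the non-regular points form the {\em walls} $F_\sigma=0$ of the simple middle axes. By lemma~\ref{lem:sub} these are smooth hypersurfaces that meet transversally. Remove from $Y$ the complement of $X^\sharp$, the intersections of walls, and the preimages under $\Psi$ of the corresponding sets of $\tilde E$. All of these have codimension at least two, so what remains is connected. It is therefore enough to cross one wall $F_\sigma=0$, at a point that $\Psi$ maps to a smooth point of one wall of $\tilde E$.

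Let $u$ be an entry of $\tilde\ba\circ\Psi$, and take a transversal curve with parameter $t$. Lemma~\ref{lem:reg}, applied to $\tilde E$, gives
\[
 u(t)=u(0)+c\,t\log|t|+O(t),
\]
with the same $c$ for both signs of $t$. By the same lemma for $E$, the two affine expressions for $u$ have the same coefficient of $S_\sigma$. Their difference is thus a combination of $1$, $N$, the $j_\tau$ and the $S_\tau$ with $\tau\ne\sigma$, and it vanishes on an open piece of the wall. But on the wall these functions are a basis of the actions of the sub-ellipsoid $x_\sigma=0$, and they are independent by lemma~\ref{lem:inj}. So the difference is zero.

By continuity and lemma~\ref{lem:monomial}, $\tilde\ba\circ\Psi=M\ba$ on $\overline Y$, where $M$ permutes the coordinates with positive factors.

{\em Step 2: $M$ matches the $\delta_\sigma$ and the $Z_\sigma$.} For $q\in\ba(\overline Y)$ consider the linear forms in $\ba$ that are Lipschitz on $\overline Y$ near every point of $\ba^{-1}(q)$. Let $\Delta(q)\subset\R^k$ be their common kernel. Since $\Psi$ is a diffeomorphism, $M\Delta(q)=\tilde\Delta(Mq)$. We always have $\Delta(q)\subset\Delta:={\rm span}\{\delta_\sigma\}$, because $N$ and the $j_\tau$ are Lipschitz. For inner $q$, parts (b) and (d) of lemma~\ref{lem:reg} give
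\begin{equation}\label{Delta}
 \Delta(q)={\rm span}\{\delta_\sigma: q\in Z_\sigma\}.
\end{equation}
So the spaces $\Delta(q)$ together span $\Delta$, and $M\Delta=\tilde\Delta$. A value is inner exactly when all coordinates that do not vanish identically on $\Delta$ are positive. Hence $M$ matches the inner values. Applying \eqref{Delta} to values that lie in exactly one $Z_\sigma$ shows that $M$ matches the lines $\R\delta_\sigma$. Thus the second part of lemma~\ref{lem:monomial} applies, and \eqref{Delta} gives $MZ_\sigma=\tilde Z_{\sigma^*}$.

{\em Step 3: the semi-axes.} Lift $C_1$ near $r=\alpha_1$ to a smooth curve in $\overline Y$. Its image under $\Psi$ is a smooth curve over $\tilde C_{1^*}$. There $\tilde r$ is an affine function of $\tilde F_{1^*}/\tilde H$. So $r\mapsto\tilde r$ is smooth. By lemma~\ref{lem:finish}, $M$ is direct and $\tilde\alpha_\sigma=s\alpha_\sigma$ for all $\sigma$.

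{\em Step 4: the multiplicities.} Take a geodesic with all $L_\tau=0$, and let $\sigma$ be the smallest index with $x_\sigma\not\equiv0$. In the smallest coordinate sub-ellipsoid that contains the geodesic, the first band starts at $\alpha_\sigma$ and contains $\lambda_1>\alpha_\sigma$. So $I_{\sigma+1}>0$. The same holds at the upper end.

It follows that the preimage under $\ba$ of the span of $e_i,\dots,e_{i'}$ is the set where all $L_\tau=0$, and $x_\tau=y_\tau=0$ for $\tau\notin[i-1,i']$. Its dimension is $m_{i-1}+\dots+m_{i'}+i'-i$. The map $\Psi$ matches these sets. The cases $i'=i$ and $i'=i+1$ give $\tilde m_\sigma=m_\sigma$ for all $\sigma$. So $E$ and $\tilde E$ are similar.
\end{proof}

For type $(1,2,1)$ the fibres over $Z_1$ are the products of a circle and a doubly pinched torus found in \cite{ddb}. The parameter that the torus bundle loses is stored at any one of them.

\begin{theorem}{\em The pinched fibre.}\label{thm:germ}
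Let $E$ and $\tilde E$ have type $(1,2,1)$. Suppose that a symplectomorphism $\Psi$ between saturated neighbourhoods of a pinched fibre of $E$ and of $\tilde E$ maps fibres onto fibres. Then $E$ and $\tilde E$ are similar.
\end{theorem}

\begin{proof}
We may take the neighbourhood to be the preimage of a small ball of inner values. Pinched fibres go to pinched fibres, since the other fibres are tori. For $j>0$ the period lattice has the basis $(j,N,I_1)$. The map $\Psi$ preserves the lattice and the monodromy. So after a reflection $\tilde j\circ\Psi=j$, and by continuity on $j=0$
\[
 \tilde N=\varepsilon_1N+c_1,\qquad \tilde I_1=\varepsilon_2I_1+mN+c_2,
\]
with $\varepsilon_i=\pm1$, $m\in\Z$ and real constants $c_i$. Put $u=N\kappa$. By \eqref{G},
\[
 I_1=\chi N-u\log|u|+u\,(\log N+G'(0))+O(u^2).
\]
Lift the values with $j=0$ smoothly to $X$, as in lemma~\ref{lem:reg}(d). Then $\tilde u$ is a smooth function of $(N,u)$ that vanishes for $u=0$.

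Compare the two sides of the relation for $\tilde I_1$ as $u\to0$. The terms of order $u\log|u|$ give $\partial\tilde u/\partial u=\varepsilon_2$. The terms of order $u$ then show that $\log\tilde N-\log N$ is constant, so $\tilde N=N$. The terms of order one give $c_2=0$ and $\tilde\chi=\varepsilon_2\chi+m$. As $\chi,\tilde\chi\in(0,1)$, the pair $(\varepsilon_2,m)$ is $(1,0)$ or $(-1,1)$. Thus $\tilde I_1/\tilde N$ equals $I_1/N$ or $1-I_1/N$, and $r\mapsto\tilde r$ is smooth. As in lemma~\ref{lem:finish}, lemma~\ref{lem:smooth} excludes the second case and gives similarity in the first.
\end{proof}

These results agree with the general theory of focus-focus singularities \cite{vungoc,pv}. The monodromy counts the pinches, the height $\chi$ fixes the affine structure on the regular values, and the series $G$ plays the role of the Taylor series invariant along $j=0$. The isomorphisms between non-similar ellipsoids in theorem~\ref{thm:bundle}(a) therefore cannot be extended smoothly across any pinched fibre.

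\appendix

\section{Ellipsoids with two different axes}

We complete the proof of theorem~\ref{thm:foliation} for $\ell=\tilde\ell=1$.

To construct equivalences we use the deformation argument for periodic flows due to Weinstein \cite{weinstein}. Fix $m_0$ and $m_1$, and let $E_s$ have squared semi-axes $1$ and $s$, where $s>0$. This family passes through the sphere and contains both orders of the multiplicities. Identify each $E_s$ linearly with the unit sphere. The cotangent lifts identify the phase spaces and preserve $L_0$ and $L_1$. By \eqref{contour} the function $N_s$ is analytic in $s$, also at $s=1$. It is positive, homogeneous of degree one, and invariant under $O(m_0)\times O(m_1)$. Being a period over an integer cycle, it has a $2\pi$-periodic flow $\phi_s^t$.

The integral of $\theta$ over any orbit with $N_s=1$ is $2\pi$. Differentiating in $s$ shows that $\partial_sN_s$ has mean zero on every orbit. Hence
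\[
 f_s=\pm\frac1{2\pi}\int_0^{2\pi}t\,(\partial_sN_s)\circ\phi_s^t\,\dee t
\]
solves $\partial_sN_s+\{N_s,f_s\}=0$ for one choice of the sign. This function is invariant and homogeneous of degree one. So its time dependent Hamiltonian flow is complete, preserves $L_0$ and $L_1$, and transports the $N_s$ into each other. For $s\ne1$ the inner values are those with $N_s>J_0+J_1$, and by lemma~\ref{lem:inj} the tori are the components of the levels of $(N_s,L_0,L_1)$. So the flow is an equivalence.

Conversely, an equivalence preserves $n$ and $k$. These determine the multiplicities if one axis is simple or if $n=3$. In the remaining cases both axes are multiple and at most one is double. Then $\ba$ is defined as before, $X_\reg$ is connected, and the first part of lemma~\ref{lem:monomial} shows that $\Psi$ permutes the preimages of the three coordinate rays. Arguing as in step 4 above, their dimensions are $2$, $2$, $2m-2$ for multiplicities $\{2,m\}$, and $n+1$, $2m_0-2$, $2m_1-2$ if $m_0,m_1\ge3$. Together with $n$ these numbers determine $\{m_0,m_1\}$.

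\begin{thebibliography}{99}

\bibitem{bf} A.~V. Bolsinov and A.~T. Fomenko. Orbital classification of geodesic flows on two-dimensional ellipsoids. The Jacobi problem is orbitally equivalent to the integrable Euler case in rigid body dynamics. {\em Funct. Anal. Appl.} 29 (1995), 149--160.

\bibitem{bgk} A.~Bolsinov, L.~Guglielmi and E.~Kudryavtseva. Symplectic invariants for parabolic orbits and cusp singularities of integrable systems with two degrees of freedom. arXiv:1802.09910.

\bibitem{dd} C.~M. Davison and H.~R. Dullin. Geodesic flow on three-dimensional ellipsoids with equal semi-axes. {\em Regul. Chaotic Dyn.} 12 (2007), 172--197.

\bibitem{ddb} C.~M. Davison, H.~R. Dullin and A.~V. Bolsinov. Geodesics on the ellipsoid and monodromy. {\em J. Geom. Phys.} 57 (2007), 2437--2454. arXiv:math-ph/0609073.

\bibitem{dmt} J.-P. Dufour, P.~Molino and A.~Toulet. Classification des syst\`emes int\'egrables en dimension 2 et invariants des mod\`eles de Fomenko. {\em C. R. Acad. Sci. Paris S\'er. I} 318 (1994), 949--952.

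\bibitem{duistermaat} J.~J. Duistermaat. On global action-angle coordinates. {\em Comm. Pure Appl. Math.} 33 (1980), 687--706.

\bibitem{dh} H.~R. Dullin and H.~Han{\ss}mann. The degenerate C. Neumann system I: symmetry reduction and convexity. arXiv:1205.1834.

\bibitem{jacobi} C.~G.~J. Jacobi. {\em Vorlesungen \"uber Dynamik}. Reimer, Berlin, 1884.

\bibitem{knorrer} H.~Kn\"orrer. Geodesics on the ellipsoid. {\em Invent. Math.} 59 (1980), 119--143.

\bibitem{moser} J.~Moser. Various aspects of integrable Hamiltonian systems. In {\em Dynamical Systems}, Progr. Math. 8, Birkh\"auser, 1980, 233--289.

\bibitem{nekh} N.~N. Nekhoroshev. Action-angle variables and their generalizations. {\em Trans. Moscow Math. Soc.} 26 (1972), 180--198.

\bibitem{ndd} D.~M.~H. Nguyen, S.~R. Dawson and H.~R. Dullin. Integrable systems arising from separation of variables on $S^3$. arXiv:2302.13270.

\bibitem{pv} \'A.~Pelayo and S.~V\~u Ng\d{o}c. Semitoric integrable systems on symplectic 4-manifolds. {\em Invent. Math.} 177 (2009), 571--597.

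\bibitem{vungoc} S.~V\~u Ng\d{o}c. On semi-global invariants for focus-focus singularities. {\em Topology} 42 (2003), 365--380.

\bibitem{weinstein} A.~Weinstein. Fourier integral operators, quantization, and the spectra of Riemannian manifolds. In {\em G\'eom\'etrie symplectique et physique math\'ematique}, CNRS, Paris, 1975, 289--298.

\bibitem{zung} Nguyen Tien Zung. Singularities of integrable geodesic flows on multidimensional torus and sphere. {\em J. Geom. Phys.} 18 (1996), 147--162.

\end{thebibliography}

\end{document}
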